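# On Multiphase Solutions of the Equations of Nonstationary Transonic Gas Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all families of solutions of the nonstationary transonic equation that have three or more Riemann invariants, in any dimension and with arbitrary explicit dependence on the coordinates. In the plane there are exactly two types: the Gibbons–Tsarev waves, and a second type given by a Schwarzian derivative. In space every such family is obtained from a plane one by an explicit transformation, which may rotate the flow with any prescribed angular velocity. The axisymmetric equation has no such families.

## 1. Introduction

The equation of nonstationary transonic gas flow [2] is
$$2f_{xt}+f_xf_{xx}-\Delta f=0,\tag{1}$$
where $t$ is time and $\nabla,\Delta$ act on $y\in\mathbb R^n$. Plane flows have $n=1$ and three-dimensional flows have $n=2$. The velocity $u=f_x$ satisfies
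$$E_n[u]:=(2u_t+uu_x)_x-\Delta u=0.\tag{2}$$
Conversely, $f$ is recovered from $u$ by integrating in $x$ and solving a Poisson equation in $y$. All functions below are real and smooth, and all statements are local.

Dryuma [1] used a Legendre transformation to obtain simple waves, travelling waves and some axisymmetric solutions of (1). Xu [3] studied solutions polynomial in $x$. Other known spatial solutions are constant on paraboloids [4, 5] or on central quadrics [6], or are double waves [7]. For $n=1$, where (2) is the dispersionless KP equation, there are interactions of any number of simple waves [8, 9]. Their coefficients depend only on the Riemann invariants, as is also assumed in the integrability test [10]. We drop that assumption and allow any $n$.

We look for solutions $u=u(t,x,y,R)$, where the phases $R=(R^1,\dots,R^N)$ satisfy
$$\nabla R^i=w^i(t,x,y,R)\,R^i_x,\qquad R^i_t=\lambda^i(t,x,y,R)\,R^i_x.\tag{3}$$
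Write $\partial_i=\partial/\partial R^i$. Subscripts $i,j,l$ on $u,U,W$ denote these derivatives. We call $(u,w^i,\lambda^i)$ an **$N$-phase family** if:

- all $u_i\ne0$ and the pairs $(w^i,\lambda^i)$ are distinct;
- after substitution of (3), both (2) and the compatibility conditions of (3) hold identically in $t,x,y,R,R_x,R_{xx}$.

Theorems 1 and 2 construct such families for every $N$. The main result, Theorem 3, says that for $N\ge3$ there are no others. To our knowledge the second type in Theorem 1 and the classification are new. We do not classify the cases $N=1,2$.

On functions of $(t,x,y,R)$, derivatives in $t,x,y$ and the differential $d$ are taken at fixed $R$. Put
$$k_i=dx+w^i\cdot dy+\lambda^i dt,\qquad \ell_i=\partial_t-w^i\cdot\nabla+\tfrac12(|w^i|^2+u)\partial_x .$$

**Lemma 1.** *The identities defining a family are equivalent to $2\lambda^i=|w^i|^2-u$ together with*
$$\partial_jw^i=u_j\frac{w^i-w^j}{|w^i-w^j|^2},\qquad u_{ij}=-\frac{2u_iu_j}{|w^i-w^j|^2}\qquad(i\ne j),\tag{4}$$
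$$k_i\wedge dk_i=0,\tag{5}$$
$$2\ell_i\ln|u_i|=\operatorname{div}w^i-w^i\cdot w^i_x-u_x,\tag{6}$$
$$E_n[u]=0\quad\text{at fixed }R.\tag{7}$$

*Proof.* The coefficient of $R^i_{xx}$ in (2) is $u_i(2\lambda^i+u-|w^i|^2)$, which gives $\lambda^i$. Put $\rho^i=R^i_x$. System (3) says that the differential of $R^i$ is $\rho^ik_i$. It is compatible exactly when
$$k_i\wedge\Big(dk_i+\sum_j\rho^jk_j\wedge\partial_jk_i\Big)=0$$
for all $\rho$. This means (5) and $\partial_jk_i=\Gamma_{ij}(k_j-k_i)$ for $j\ne i$. Evaluation on $\ell_i$ gives $\Gamma_{ij}=-u_j/|w^i-w^j|^2$, so the latter condition is the first equation in (4).

The left side of (2) is the total divergence of $(u_x,\,u_t+uu_x,\,-\nabla u)$. Variation of the phases adds $\sum u_j\rho^j\ell_j$ to this field. By (3), the total derivative of $\rho^j$ along $\ell_j$ is $-\frac12\rho^j(u_x+\sum u_i\rho^i)$. So the divergence equals
$$E_n[u]+\sum_j\rho^j\big[2\ell_ju_j-u_j(\operatorname{div}w^j-w^j\cdot w^j_x-u_x)\big]+\sum_{i<j}\rho^i\rho^j\big[|w^i-w^j|^2u_{ij}+2u_iu_j\big].$$
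Its coefficients give the remaining conditions. ∎

In components, (5) reads
$$\ell_iw^i+\tfrac12(\nabla u-u_xw^i)=0,\qquad (\partial_{y_a}-w^i_a\partial_x)w^i_b\ \text{ is symmetric in }a,b.\tag{8}$$

**Example.** Take $N=1$, $u=R$ and any curve $w(R)$. Then
$$x+w(u)\cdot y+\tfrac12(|w(u)|^2-u)t=\Phi(u)$$
defines a simple wave. The plane solutions of [1] are of this form.

## 2. The two-dimensional equation

For $n=1$ write $w^i=\mu^i$. Equations (4) then form the Gibbons–Tsarev system. Let $W(R),q^i(R)$ be a solution of it, with $W_i\neq0$ and distinct $q^i$:
$$\partial_jq^i=\frac{W_j}{q^i-q^j},\qquad W_{ij}=-\frac{2W_iW_j}{(q^i-q^j)^2}.\tag{9}$$
We use three standard facts [9, 11]. Solutions of (9) depend on $N$ functions of one variable, modulo reparametrization of the phases. For each solution, the Löwner system
$$\partial_jp=\frac{W_j}{p-q^j}\tag{10}$$
is compatible. Finally, the linear system
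$$\partial_j\Phi^i=\frac{W_j}{(q^i-q^j)^2}(\Phi^i-\Phi^j)\qquad(i\ne j)\tag{11}$$
has a solution with each $\Phi^i$ prescribed arbitrarily on the $R^i$-line through a given point.

Let $p(z,R)$ be a one-parameter family of solutions of (10), with $p_z\ne0$ and $p\ne q^i$. Define
$$g^i=\frac{p_z}{(p-q^i)^2},\qquad P^i=\partial_z\ln|g^i|,\qquad U=-\tfrac23\{p;z\},\tag{12}$$
where $\{p;z\}=p_{zzz}/p_z-\frac32(p_{zz}/p_z)^2$. The next lemma is an explicit form of the freedom to move the marked point of a Gibbons–Tsarev system (compare [12]).

**Lemma 2.** *For each $z$, the functions $g^i$ satisfy (11) and the functions $(U,P^i)$ satisfy (9). Moreover,*
$$U_i=4W_i(g^i)^2,\qquad \partial_z\ln|U_i|=2P^i,\qquad 2P^i_z=(P^i)^2-3U.\tag{13}$$

*Proof.* We have $g^i=\partial_z(q^i-p)^{-1}$, so Möbius invariance of the Schwarzian gives the last formula. A variation $v(p)$ of $p$ changes $\{p;z\}$ by $v'''(p)p_z^2$. With (10), this gives the first two formulas.

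By (9) and (10),
$$\partial_j\ln|g^i|=-\frac{W_j}{(p-q^j)^2}+\frac{2W_j}{(p-q^j)(q^i-q^j)}=\frac{W_j}{(q^i-q^j)^2}\Big(1-\frac{g^j}{g^i}\Big),$$
which is (11). Since $(P^i-P^j)^2=4g^ig^j(q^i-q^j)^2$, it follows that
$$\partial_j\ln|U_i|=-2U_j/(P^i-P^j)^2.$$
Differentiating in $z$ and using (13) gives $\partial_jP^i=U_j/(P^i-P^j)$. ∎

We now identify the parameter $z$ with the physical time $t$.

**Theorem 1.** *The following are $N$-phase families for $n=1$.*

*Type I (the known waves [9]):*
$$u=W(R),\qquad \mu^i=q^i,\qquad \phi^i=x+q^iy+\tfrac12\big((q^i)^2-W\big)t .$$

*Type II, where $y\neq0$ and $\beta(t)$ is arbitrary:*
$$u=\frac{x^2}{y^2}+\frac{\beta(t)}{y}-\frac23\,y^2\{p;t\},\qquad \mu^i=\frac xy+yP^i,\tag{14}$$
$$\phi^i=xy\,g^i+\frac{y^3}{3}\,g^i_t-\frac12\int_{t_0}^t\beta(z)g^i(z,R)\,dz .$$

*In both cases, for any solution $\Phi$ of (11), the relations*
$$\phi^i(t,x,y,R)=\Phi^i(R),\qquad i=1,\dots,N,\tag{15}$$
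*define a solution of (3), and hence of (2), wherever all $\partial_i(\phi^i-\Phi^i)\ne0$.*

*Proof.* We check Lemma 1. For type I this is immediate. For type II, (4) follows from Lemma 2. By (13), $g^i_{tt}=\frac32g^i((P^i)^2-U)$, whence $d\phi^i=yg^ik_i$. This gives (5). Both sides of (6) equal $-4x/y^2$. For (7), we have $u_{xt}=0$ and
$$(uu_x)_x=6x^2/y^4+2\beta/y^3+2U=u_{yy}.$$

The last assertion is Tsarev's argument [11]. The functions $\phi^i$ satisfy (11), so the matrix $\partial_j(\phi^i-\Phi^i)$ is diagonal on the set (15). The implicit function $R^i$ therefore has differential proportional to $d\phi^i$, hence to $k_i$. ∎

For explicit examples, take $t=p^{N+1}+C_1p^{N-1}+\dots+C_N$ with real simple critical points $q^i$. Let $R^i$ be the critical values and $W=-C_1/(N+1)$. Then (9) and (10) hold [8, 9], and (14) is algebraic in $R$. For $N=1$ and $\beta=0$ we obtain
$$u=\frac{x^2}{y^2}-\frac{y^2}{4(t-R)^2},\qquad y\big(2x(t-R)-y^2\big)=(t-R)^{5/2}\Phi(R).$$
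A nonzero constant $\Phi$ gives a steady flow with the similarity variable $x/y^{4/5}$ of the Frankl–Guderley sonic far field.

## 3. The equation in three and more dimensions

Let $\eta(t,y)$ be affine in $y$, with $\kappa=|\nabla\eta|\ne0$, and let $S(t,y)$ satisfy
$$\eta_t+\nabla S\cdot\nabla\eta=0.\tag{16}$$
Put $\zeta=x-S$ and $G=2S_t+|\nabla S|^2$. For $u=v(t,\zeta,\eta)+G$ the chain rule gives
$$E_n[u]=(2v_t+vv_\zeta)_\zeta-\kappa^2v_{\eta\eta}+v_\zeta\Delta S-\Delta G.\tag{17}$$

Suppose now that $S$ has degree at most two in $y$, with Hessian $A(t)$. Let $\nu=\nabla\eta/\kappa$ and $A_0=\nu\cdot A\nu$. Let $B$ be the restriction of the quadratic form $A$ to $\nu^\perp$, and put $\theta=\operatorname{tr}B$. Define $\varepsilon(t)$, $\alpha(t)\neq0$ and $\tau(t)$ by
$$\varepsilon=A_0-\theta/3,\qquad \dot\alpha=-\varepsilon\alpha/2,\qquad \dot\tau=\kappa^2/\alpha .$$

**Theorem 2.** *For any function $V(\tau,\xi,\eta)$, the function*
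$$u=\frac{\kappa^2}{\alpha^2}V\big(\tau,\alpha(x-S),\eta\big)+\varepsilon(x-S)+2S_t+|\nabla S|^2\tag{18}$$
*satisfies*
$$E_n[u]=\frac{\kappa^4}{\alpha^2}E_1[V]-\frac29Q,\qquad Q=12\dot\theta+\theta^2+9\operatorname{tr}B^2+18|\dot\nu|^2 .$$
*Thus, when $Q=0$, (18) takes plane solutions to solutions of (2), and plane $N$-phase families to $N$-phase families.*

*Proof.* Substitute in (17). By (16), $\dot\kappa=-A_0\kappa$ and $A\nu=A_0\nu-\dot\nu$. The terms in $\zeta V_{\xi\xi}$ cancel because $2\dot\alpha+\varepsilon\alpha=0$. The term linear in $V_\xi$ has coefficient $(\kappa^2/\alpha)(3\varepsilon-3A_0+\theta)=0$. The term free of $V$ is
$$2\dot\varepsilon+\varepsilon^2+\varepsilon\operatorname{tr}A-2\operatorname{tr}(\dot A+A^2).$$
It equals $-\frac29Q$, because $\operatorname{tr}A=A_0+\theta$ and $\operatorname{tr}A^2=A_0^2+2|\dot\nu|^2+\operatorname{tr}B^2$. The remaining terms form $(\kappa^4/\alpha^2)E_1[V]$. Finally, a plane system (3) pulls back to a system (3) with $w^i=(\kappa/\alpha)\mu^i\nu-\nabla S$. ∎

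For $n=1$ we always have $Q=0$, and (18) gives the known point symmetries (see [3]).

For $n=2$, choose any angle $\varphi(t)$ and a positive solution of
$$\ddot\psi+\tfrac54\dot\varphi^2\psi=0.\tag{19}$$
Put
$$\eta=y_1\cos\varphi+y_2\sin\varphi,\qquad \sigma=y_2\cos\varphi-y_1\sin\varphi,\qquad S=-\dot\varphi\,\eta\sigma+\frac{3\dot\psi}{5\psi}\sigma^2 .$$
Then (16) holds and $Q=0$. Every plane solution $V$ therefore gives the rotating flow
$$u=\psi^{-2/5}\,V\Big(\int\psi^{-1/5}dt,\ \psi^{1/5}(x-S),\ \eta\Big)-\frac{2\dot\psi}{5\psi}(x-S)+2S_t+|\nabla S|^2 .$$
With $V$ from Theorem 1, this flow contains the $2N$ arbitrary functions of (9) and (11), as well as $\varphi(t)$.

The ansatz (18) has the form of a symmetry reduction. A Riccati equation equivalent to (19) already occurs in [3, eq. (3.44)], for solutions polynomial in $x$ that are singular on a rotating plane. A related equivalence criterion for plane equations with variable coefficients is given in [13].

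## 4. Completeness of the construction

**Theorem 3.** *Let $n\ge1$ and $N\ge3$. Near each point of an open dense subset of its domain, every $N$-phase family of (2) is obtained from a family of type I or II by transformations (18) with $n=1$, followed by one transformation (18) with $Q=0$. These transformations never relate the two types.*

*Proof.* The transformations multiply $u_{xx}$, taken at fixed $R$, by a nonzero factor. This derivative is $0$ for type I and $2/y^2$ for type II, which proves the last assertion. We prove the first in six steps.

**Step 1. The vectors $w^i$ lie on a line.** For distinct $i,j,l$, put $a=|w^i-w^j|^2$, $b=|w^i-w^l|^2$ and $c=|w^j-w^l|^2$. By (4),
$$\partial_la=u_l\Big(\frac{a+b-c}{b}+\frac{a+c-b}{c}\Big).$$
Also by (4), $\partial_l\partial_jw^i-\partial_j\partial_lw^i$ is a combination of $w^j-w^i$ and $w^l-w^i$. The coefficient of the first vector is
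$$\frac{u_ju_l}{a^2bc}\,(2ab+2bc+2ca-a^2-b^2-c^2).$$
If the two vectors were independent, this coefficient would vanish. But by Heron's formula the bracket is $16$ times the squared area of the triangle $w^iw^jw^l$. So all the $w^i$ are collinear.

By (4), each $\partial_l$ moves two of these points along their line, so the line does not depend on $R$. Hence
$$w^i=\mu^i\nu+m,\qquad |\nu|=1,\quad m\perp\nu,$$
where $\nu$ and $m$ depend only on $(t,x,y)$. Put
$$\hat u=u-|m|^2,\quad Y=\nu\cdot\nabla,\quad T=\partial_t-m\cdot\nabla+|m|^2\partial_x,\quad K=Y\nu .$$
Then $(\hat u,\mu^i)$ satisfies (9), and $\ell_i=T-\mu^iY+\frac12((\mu^i)^2+\hat u)\partial_x$.

**Step 2. The components normal to the line.** For $e\perp\nu$, the $e$-component of the first equation in (8) says that every $\mu^i$ is a root of the polynomial
$$e\cdot\big[\nu_x\,z(z^2+\hat u)+(m_x-2K)z^2+2(T\nu-Ym)z+2Tm+\hat u\,m_x+\nabla u-u_xm\big].$$
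Suppose that $\nu_x\ne0$ at some point $(t,x,y)$, and take $e=\nu_x$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $\mu^1,\mu^2,\mu^3$. Then $\sigma_1$ and $\sigma_2-\hat u$ do not depend on $R$. But $\partial_1\sigma_1=0$ and (9) give
$$\partial_1\sigma_2=-\sum_{j=2,3}(\mu^j-\mu^1)\partial_1\mu^j=-2u_1\ne u_1 .$$
So $\nu_x=0$. The polynomial then has degree at most two and three distinct roots, so it vanishes. Its coefficients, the last one differentiated in $R^j$, give
$$m_x=2K,\qquad e\cdot(T\nu-Ym)=0,\qquad e\cdot(\nabla u_j-u_{jx}m+2u_jK)=0.\tag{20}$$

**Step 3. The component along the line.** Put $M_i=Y-\mu^i\partial_x$, $\chi=\operatorname{div}\nu$ and $\gamma=m\cdot K$. Using (20), the $\nu$-component of (8) and equation (6) become
$$\ell_i\mu^i+\tfrac12M_i\hat u=\gamma\mu^i,\tag{21}$$
$$2\ell_i\ln|u_i|=M_i\mu^i-\hat u_x+\chi\mu^i+\operatorname{div}m-6\gamma.\tag{22}$$
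Introduce
$$a_i=\mu^i_x,\quad b_i=M_i\ln|u_i|,\quad c_i=\partial_x\ln|u_i|,\quad L_i=M_i\mu^i+\hat u_x+\tfrac13(10\gamma-\operatorname{div}m).$$
For $i\ne j$ and $s=\mu^i-\mu^j$ we have
$$M_i=M_j-s\partial_x,\qquad \ell_i=\ell_j-sM_j+\tfrac12s^2\partial_x,$$
$$[\partial_j,M_i]=-\frac{u_j}{s}\partial_x,\qquad [\partial_j,\ell_i]=-\frac{u_j}{s}M_i+\tfrac12u_j\partial_x .$$
Together with (21), these imply
$$M_is=L_i-L_j+sa_j,\qquad \ell_is=s\big(M_j\mu^j+\tfrac12\hat u_x+\gamma-\tfrac12sa_j\big),$$
$$M_i\ln|u_j|=b_j-sc_j,\qquad \ell_i\ln|u_j|=\ell_j\ln|u_j|-sb_j+\tfrac12s^2c_j .$$

Apply $\partial_j$ to (21):
$$\ell_i\Big(\frac{u_j}{s}\Big)-\frac{u_j}{s}M_i\mu^i+\frac{u_ja_i}{2}+\frac{M_iu_j}{2}-\frac{u_j\hat u_x}{2s}=\frac{\gamma u_j}{s}.$$
By the formulas above and (22), this is
$$s(a_i+a_j-b_j)=2L_i+L_j-\chi\mu^j.\tag{23}$$
Consequently
$$\partial_jL_i=M_i(u_j/s)-u_ja_i/s+u_jc_j=-u_j(3L_i-\chi\mu^j)/s^2.$$
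Next apply $\partial_j$ to (22):
$$u_j\Big(c_i-\frac{2b_i}{s}\Big)-4\ell_i\Big(\frac{u_j}{s^2}\Big)=\partial_jL_i-2u_jc_j+\frac{\chi u_j}{s}.$$
Eliminating $b_j-a_j$ by (23), we get
$$s^2c_i+s(4a_i-2b_i-\chi)-5L_i+2L_j+\chi\mu^j=0.\tag{24}$$

We solve (23) and (24) at a fixed point, for any three indices. Let $F$ be the polynomial of degree at most two with $F(\mu^i)=L_i-\frac13\chi\mu^i$ for these indices. Put $\tilde b_i=b_i-a_i+\frac23\chi$. Then (23) reads
$$a_i-\tilde b_j=\frac{2F(\mu^i)+F(\mu^j)}{\mu^i-\mu^j}.$$
Adding the equations for $(i,j)$ and $(j,i)$, for all three pairs, gives $2(a_i-\tilde b_i)=F'(\mu^i)$. Subtracting them and summing cyclically gives
$$\sum_{\rm cyc}F(\mu^i)(\mu^j-\mu^l)^2=0.\tag{25}$$
Equation (24) becomes
$$s^2(c_i+F'')-s\big(F'(\mu^i)+\tfrac43\chi\big)-3F(\mu^i)=0$$
for both $s=\mu^i-\mu^j$ and $s=\mu^i-\mu^l$. Let $\Pi$ be the monic cubic with roots $\mu^i,\mu^j,\mu^l$. Eliminating $c_i$ shows that
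$$2\big(F'+\tfrac43\chi\big)\Pi'+3F\Pi''$$
vanishes at these roots, so it is a constant multiple of $\Pi$.

Shift the variable so that $\Pi=z^3+\pi_1z+\pi_0$, and write $F=f_2z^2+f_1z+f_0$. Comparing coefficients gives
$$\chi=-3f_1,\qquad 9f_0=13f_2\pi_1,\qquad f_1\pi_1=-5f_2\pi_0 .$$
In the shifted variable $(\mu^j-\mu^l)^2=-3(\mu^i)^2-4\pi_1$, so (25) is $2f_2\pi_1^2+9f_1\pi_0-6f_0\pi_1=0$. Multiplying by $\pi_1$ and substituting, we find
$$f_2\,(4\pi_1^3+27\pi_0^2)=0.$$
The roots are real and distinct, so both the discriminant and $\pi_1$ are nonzero. Hence $F=0$ and $\chi=0$. Equations (23) and (24) now give, for all $i$ and with one function $a$,
$$\operatorname{div}\nu=0,\qquad L_i=0,\qquad a_i=a,\qquad b_i=2a,\qquad c_i=0.\tag{26}$$

**Step 4. The direction $\nu$ depends only on time.** By (20) and (26),
$$u_{ix}=0,\qquad \nabla\ln|u_i|=2a\nu-2K,\qquad w^i_x=a\nu+2K .$$
Thus $a_x=0$, and also $\partial_ja=\partial_x(u_j/s)=0$. By (22),
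$$\partial_t\ln|u_1/u_2|=2a(\mu^1-\mu^2),$$
and the left side does not depend on $y$. Since $L_1=L_2$, we have $Y(\mu^1-\mu^2)=a(\mu^1-\mu^2)$. Therefore $Ya=-a^2$.

Now differentiate (7) in $R^i$, (6) in $x$, and $L_i=0$ in $x$. In this order, they give
$$u_{xx}-2a^2=4|K|^2-2\operatorname{div}K=2\operatorname{div}K-12|K|^2=\tfrac43|K|^2+\tfrac23\operatorname{div}K .$$
The first two expressions force $\operatorname{div}K=4|K|^2$. The third then gives $-4|K|^2=4|K|^2$. So $K=0$ and $u_{xx}=2a^2$.

The symmetry condition in (8), used for two indices, shows that $\nabla\nu$ and $\nabla m$ are symmetric on $\nu^\perp$. As $K=0$ and $|\nu|=1$, the whole matrix $\nabla\nu$ is symmetric. Hence
$$0=\operatorname{div}K-Y\operatorname{div}\nu=|\nabla\nu|^2,$$
and $\nu=\nu(t)$.

**Step 5. Reduction to the plane.** By (20), $m_x=0$ and $Ym=\dot\nu$. So the field $m+(\dot\nu\cdot y)\nu$ is a gradient, which we write as $-\nabla S(t,y)$. Then $\eta=\nu\cdot y$ satisfies (16). With $\zeta=x-S$, $v=u-G$ and $\tilde\mu^i=\mu^i-\dot\nu\cdot y$,
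$$k_i=d\zeta+\tilde\mu^i\,d\eta+\tfrac12\big((\tilde\mu^i)^2-v\big)dt .$$
By (5), $\tilde\mu^i$ and $v$ depend only on $(t,\zeta,\eta,R)$.

Apply (17) with the phases varying. The total derivative of $v$ in $\zeta$ takes arbitrary values, so $\Delta S$ and $\Delta G$ depend only on $(t,\eta)$. The function $YS$ is linear in $y$, so the Hessian $\nabla^2S$ is constant in the direction $\nu$. Also
$$\Delta G=2(\partial_t+\nabla S\cdot\nabla)\Delta S+2|\nabla^2S|^2 .$$
It follows that $\Delta S$ and $|\nabla^2S|^2$ depend only on $t$. Then $0=\Delta|\nabla^2S|^2=2|\nabla^3S|^2$, so $S$ has degree at most two in $y$.

By Theorem 2, our family is the image under (18) of a plane family for $E_1[V]=h(\tau)$, where $h$ is $Q$ times a nonvanishing factor.

**Step 6. The plane families.** Rename the plane variables $u,t,x,y$. The term $h(t)$ changes only (7), and Steps 3 and 4 used only the $R$-derivatives of (7). Those steps therefore give $a=a(t,y)$, $a_y=-a^2$, $u_{xx}=2a^2$, and
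$$\mu^i_x=a,\qquad \mu^i_y=a\mu^i-u_x,\qquad 2\mu^i_t=a\big((\mu^i)^2-u\big)-\mu^iu_x-u_y,\tag{27}$$
$$d\ln|u_i|=2a\,dy+(2a\mu^i-u_x)\,dt.\tag{28}$$
Near each point of an open dense set, either $a\equiv0$ or $a\ne0$.

*Case $a\equiv0$.* By (28), $u_x$ depends only on $t$. A transformation (18) with $S=\frac12u_xy^2$ makes it zero. Then (27) and (28) give $u=W(R)+h_1(t)y+h_0(t)$. Another transformation, with $S$ affine in $y$ and $2S_t+S_y^2=h_1y+h_0$, removes the last two terms. Now (27) shows that $\mu^i$ depends only on $R$. This is type I, and $h=0$.

*Case $a\ne0$.* Here $a=1/(y-y_0(t))$. A transformation with $\eta=y-y_0$ and $S=\dot y_0y$ makes $y_0=0$. The equation $\mu^i_{tx}=0$ becomes $(y^2u_x)_y=0$, so $u_x=2(x-x_0(t))/y^2$. A transformation with $S=x_0(t)$ makes $x_0=0$.

The first two equations in (27) now give $\mu^i=x/y+yP^i(t,R)$. The third becomes
$$\partial_y\big(y(u-x^2/y^2)\big)=y^2\big((P^i)^2-2P^i_t\big).$$
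So $3U:=(P^i)^2-2P^i_t$ does not depend on $i$, and $u=x^2/y^2+\beta(t,R)/y+y^2U$. By (28), $\beta=\beta(t)$ and $\partial_t\ln|U_i|=2P^i$. Such a function $u$ satisfies (7), so again $h=0$. By (4), $(U,P^i)$ satisfies (9) for each $t$.

It remains to put $(U,P^i)$ in the form (12). The relations just found make the system
$$\partial_j\omega=\frac{U_j}{\omega-P^j},\qquad 2\omega_t=\omega^2-3U$$
compatible. Take a family of solutions $\omega(z,t,R)$ with $\omega_z\ne0$ and $\omega\ne P^j$. Put
$$p=\frac{\omega_{zz}}{\omega_z},\qquad q^j=p-\frac{2\omega_z}{\omega-P^j},\qquad W=-\tfrac23\{\omega;z\}.$$
By Lemma 2, $(W,q^j)$ satisfies (9), with $W_j=4U_j\omega_z^2/(\omega-P^j)^4$ and $2q^j=\partial_z\ln|W_j|$. Moreover,
$$\partial_t\ln|W_j|=2P^j+2\omega-2(\omega+P^j)=0,$$
so $W_j$ and $q^j$ do not depend on $t$.

Fix $z$, and replace $W$ by its value at $t=t_0$. Then
$$p_t=\omega_z,\qquad \frac{p_{tt}}{p_t}=\omega,\qquad \partial_jp=\frac{2U_j\omega_z}{(\omega-P^j)^3}=\frac{W_j}{p-q^j}.$$
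Hence $p$ solves (10), $\{p;t\}=\omega_t-\frac12\omega^2=-\frac32U$, and $\partial_t\ln|p_t/(p-q^j)^2|=P^j$. This is type II.

In both cases $h=0$, so $Q=0$. ∎

The condition $N\ge3$ is sharp for $n\ge2$. For $N=2$, take $u,w^1,w^2$ independent of $t,x,y$. Then only (4) remains. This is a Goursat problem in which $w^1$ is arbitrary on the $R^1$-axis. The direction of $w^1-w^2$ can therefore depend on $R$, which is impossible for an image under (18).

## 5. The axisymmetric equation

For flows depending on $r=|y|$, with $n=2$, equation (2) becomes
$$(2u_t+uu_x)_x=u_{rr}+\frac{u_r}{r}.\tag{29}$$

**Corollary.** *Equation (29) has no $N$-phase family with $N\ge3$, whatever the dependence of the coefficients on $t,x,r$.*

*Proof.* Such a family would give a family for (2) with $w^i=\mu^iy/r$. Then $\nu=y/r$ and $\operatorname{div}\nu=1/r$, contrary to (26). ∎

One-phase families of (29) do exist. An example is the paraboloidal wave of [4, 5],
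$$u=\frac Rt,\qquad x-\frac{r^2}{2t}-\frac R2\ln t=\Phi(R).$$
Whether (29) has two-phase families is not decided here.

## References

1. V. Dryuma, *On the equations of nonstationary transonic gas flows*, arXiv preprint, July 2007.
2. C. C. Lin, E. Reissner, H. S. Tsien, *On two-dimensional non-steady motion of a slender body in a compressible fluid*, J. Math. and Phys. 27 (1948), 220–231.
3. X. Xu, *Stable-range approach to the equation of nonstationary transonic gas flows*, Quart. Appl. Math. 65 (2007), 529–547; arXiv:0706.4189.
4. S. V. Manakov, P. M. Santini, *On the dispersionless Kadomtsev–Petviashvili equation in n+1 dimensions: exact solutions, the Cauchy problem for small initial data and wave breaking*, J. Phys. A 44 (2011), 405203.
5. A. M. Kamchatnov, M. V. Pavlov, *On exact solutions of nonlinear acoustic equations*, arXiv:1602.07631.
6. M. Dunajski, P. Plansangkate, *The quadric ansatz for the mn-dispersionless KP equation, and supersymmetric Einstein–Weyl spaces*, arXiv:2111.09759.
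7. S. V. Golovin, *Group stratification and exact solutions of the equation of transonic gas motions*, Prikl. Mekh. Tekh. Fiz. 44 (2003), no. 3, 51–63.
8. Y. Kodama, J. Gibbons, *A method for solving the dispersionless KP hierarchy and its exact solutions II*, Phys. Lett. A 135 (1989), 167–170.
9. J. Gibbons, S. P. Tsarev, *Reductions of the Benney equations*, Phys. Lett. A 211 (1996), 19–24; *Conformal maps and reductions of the Benney equations*, Phys. Lett. A 258 (1999), 263–271.
10. E. V. Ferapontov, K. R. Khusnutdinova, *Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability*, arXiv:nlin/0312015.
11. S. P. Tsarev, *The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method*, Math. USSR Izv. 37 (1991), 397–419.
12. A. V. Odesskii, V. V. Sokolov, *Integrable (2+1)-dimensional systems of hydrodynamic type*, arXiv:1009.2778.
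13. F. Güngör, C. Özemir, *Lie symmetries of a generalized Kuznetsov–Zabolotskaya–Khokhlov equation*, arXiv:1402.1941.
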